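\documentclass{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abv}[1]{\lvert #1 \rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sli}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Xreg}{X_{\mathrm{reg}}}
\newcommand{\Dre}{\Delta^{\mathrm{re}}}
\newcommand{\Dim}{\Delta^{\mathrm{im}}}
\newcommand{\Lten}{\otimes^{\mathbf{L}}_{\Pi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
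\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The covering theorem for preprojective algebras]
{A short proof of the covering theorem for stability conditions for preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected quiver without loops which is not of ADE type, Ikeda described
the distinguished component of the space of stability conditions for the
preprojective algebra as a covering of a space defined by the Kac-Moody root
system. We give a short proof of this theorem. The semistable modules that it
requires are obtained by reversing a destabilizing extension, and the sheets of
the covering are found by induction on length in the Weyl group.
\end{abstract}
\maketitle

\section{Introduction}

Bridgeland \cite{Br1} attached to a triangulated category $\D$ a complex
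manifold $\Stab(\D)$ of stability conditions, whose local coordinates are given
by the central charge map
\begin{equation*}
\pi \colon \Stab(\D) \longrightarrow \Hom_{\Z}(K(\D),\C).
\end{equation*}
For several $2$-Calabi-Yau ($\mathrm{CY}_2$) categories, $\pi$ makes a component
of this manifold a covering of the complement of a family of hyperplanes. This
was shown for K3 surfaces in \cite{Br2}, for quivers of type A in \cite{T}, and
for Kleinian singularities in \cite{Br3}.

Ikeda \cite{Ike} obtained such a description for the preprojective algebra of
any connected quiver without loops which is not of ADE type. Here the roots of
a Kac-Moody Lie algebra and their imaginary cone determine the hyperplanes.
Heng and Licata \cite{HL} extended the result to arbitrary Coxeter systems,
following Ikeda's strategy and correcting several points in it.

The purpose of this paper is to give a short proof of Ikeda's theorem. It uses
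textbook facts on root systems, the basic homological properties of
preprojective algebras and their spherical twists, and Bridgeland's
foundational results. These are stated where they are first needed. No result
of \cite{Ike} or \cite{HL} is used.

\subsection{Summary of results}
Fix a finite connected quiver $Q$ without loops and not of ADE type, with
vertices $1,\dots,n$. We write $\A$ for the category of finite dimensional
nilpotent right modules over its preprojective algebra, $S_1,\dots,S_n$ for the
simple objects of $\A$, and $\D=D^b(\A)$. The group $K(\D)$ is the root lattice
$L$ of $Q$. Let $W$ be the Weyl group, $\Dre_+$ the set of positive real roots
and $I \subset L\otimes\R$ the imaginary cone. Put $V=\Hom_{\Z}(L,\C)$ and
\begin{equation*}
\Xreg=\{\,Z\in V \mid Z(\lambda)\neq 0 \text{ for all }
\lambda\in \Dre_+\cup (I\setminus\{0\})\,\}.
\end{equation*}
Stability conditions are required to have the support property. Let
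$\Stab^{\circ}(\D)$ be the component containing those with heart $\A$, and let
$\Br(\D)\subset\Aut(\D)$ be generated by the spherical twists along the $S_i$.

\begin{thm}[\cite{Ike}, Theorem 1.1]
\label{main}
The image of $\Stab^{\circ}(\D)$ under $\pi$ is $\Xreg$, and the induced map
\begin{equation*}
\underline{\pi}\colon \Stab^{\circ}(\D)\longrightarrow \Xreg/W
\end{equation*}
is a covering. The product $\Z[2]\times\Br(\D)$ is a subgroup of $\Aut(\D)$
preserving $\Stab^{\circ}(\D)$, and its action identifies it with the group of
deck transformations of $\underline{\pi}$.
\end{thm}

Let $U$ be the open set of stability conditions for which every $S_i$ has phase
in $(0,1)$, and let $\Sigma$ be its orbit under rotations and $\Br(\D)$. We show
that $\Sigma$ covers $\Xreg/W$ and is closed. There are three steps.

\smallskip
(1) \emph{The sheets.} The set $\Sigma$ is open by construction, and its sheets
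are the translates of $U$. This follows from one induction on length in $W$
(Lemma \ref{tilt}). It replaces the normalized spaces, the fundamental domain,
the walls and the paths in general position of \cite{Ike}.

\smallskip
(2) \emph{Semistable modules.} To show that $\Sigma$ is closed, one needs
semistable objects whose classes are roots. Ikeda takes them from the theorem of
Crawley-Boevey and Van den Bergh \cite{CBvdB} which expresses root
multiplicities as numbers of components of Lusztig's nilpotent variety. We
construct them directly (Proposition \ref{exist}). Take a least unstable module
whose class lies in the fundamental set. If it is unstable, the Euler form gives
a non-split extension of its two pieces in the opposite order, and this is less
unstable. Reflections give the other roots. Bridgeland's metric then lets us
pass to the limit, with no use of a wall and chamber structure.

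At this step \cite{HL} uses the real roots, the description of $I$ as the convex
hull of their limit rays, and convexity. We do not take that route, because a
lower bound for $\abv{Z}$ on the real roots does not by itself prevent $Z$ from
vanishing inside $I$ (Remark \ref{real_only}).

\smallskip
(3) \emph{Freeness.} An element of $\Br(\D)$ fixing every $S_i$ is isomorphic to
the identity (Proposition \ref{rigid}). In \cite{Ike} this is inferred from the
fact that the $S_i$ generate $\D$, which is not enough (Remark \ref{not_rigid});
the issue is also noted in \cite{Lew}. We supply a proof. It is needed only to
see that $\Z[2]\times\Br(\D)$ acts faithfully.

\smallskip
Several ideas are borrowed. The plan of translating a standard region, and of
excluding boundary points by semistable objects, comes from
\cite{Br2,Br3,Ike}. Treating the fundamental set first and then reflecting is
Kac's method for indecomposable representations \cite{Kac80}, and Lemma
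\ref{ineq} is his. That reflection functors \cite{BIRS,BK} preserve
semistability is known \cite{SY}, and stable objects for real roots are
constructed by twists in \cite{BDL}. Removing one twist at a time, as in Lemma
\ref{tilt}, is a familiar device; compare \cite{BT}. A counterpart of
Proposition \ref{rigid} for threefold flops is in \cite{HW}. We have not seen
the reversal of extensions in (2) used for this purpose.

\subsection{Further problems}
Ikeda also conjectured that $\Stab(\D)$ is connected and that
$\Stab^{\circ}(\D)$ is simply connected. Our argument does not address either
conjecture.

\section{Root systems}

\subsection{Roots and the Weyl group}
Put $a_{ii}=2$, and for $i\neq j$ let $-a_{ij}$ be the number of arrows joining
$i$ and $j$ in either direction. The lattice $L=\bigoplus_i\Z\alpha_i$ carries
the form $(\alpha_i,\alpha_j)=a_{ij}$, and $W$ is generated by the reflections
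$r_i(\lambda)=\lambda-(\lambda,\alpha_i)\alpha_i$. It acts on $V$ by
$wZ=Z\circ w^{-1}$. Set $L_+=\sum_i\Z_{\ge0}\alpha_i$, write $\beta\le\alpha$
when $\alpha-\beta\in L_+$, and fix a norm on $L\otimes\R$.

The real roots are the elements $w(\alpha_i)$. The fundamental set $K$ consists
of the non-zero $\alpha\in L_+$ with connected support and
$(\alpha,\alpha_i)\le0$ for all $i$. The imaginary roots are the elements of
$\Dim_+=W(K)$ and their negatives. We use the following facts from
\cite[Chapters 3 and 4]{Kac90}.
\begin{itemize}
\item[(R1)] Each real root lies in $L_+$ or $-L_+$, and $r_i$ permutes
$\Dre_+\setminus\{\alpha_i\}$. If $w=r_{i_1}\cdots r_{i_l}$ is reduced and
$l>0$, then $w^{-1}(\alpha_{i_1})\in -L_+$.
\item[(R2)] If $\alpha\in K$, then $w(\alpha)\ge\alpha$ for all $w\in W$.
\item[(R3)] There is $\delta\in K$ with full support such that either the form
is positive semidefinite with radical $\R\delta$ (affine type), or
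$(\delta,\alpha_i)<0$ for all $i$ (indefinite type).
\end{itemize}

\begin{lem}[\cite{Kac80}]
\label{ineq}
Let $\alpha=\beta+\gamma$ with $\alpha\in K$ and $\beta,\gamma\in L_+$. If
$\beta\notin\R\alpha$, then $(\beta,\gamma)<0$.
\end{lem}
\begin{proof}
Write $\alpha=\sum k_i\alpha_i$ and $\beta=\sum t_ik_i\alpha_i$, where $i$ runs
over the support of $\alpha$ and $0\le t_i\le1$. Since
$t_i(1-t_j)+t_j(1-t_i)=t_i(1-t_i)+t_j(1-t_j)+(t_i-t_j)^2$, we have
\begin{equation*}
(\beta,\gamma)=\sum_i t_i(1-t_i)\,k_i\,(\alpha,\alpha_i)
+\sum_{i<j}a_{ij}\,k_ik_j\,(t_i-t_j)^2 .
\end{equation*}
No term is positive. The support is connected and the $t_i$ are not all equal,
so some term of the second sum is negative.
\end{proof}

\subsection{The imaginary cone and $\Xreg$}
The imaginary cone $I$ is the closure of the convex hull of $\Dim_+\cup\{0\}$.
It is a $W$-invariant convex cone, contained in $\sum_i\R_{\ge0}\alpha_i$ by
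(R2). The next lemma is known (compare \cite[Section 5.8]{Kac90}), but its proof
is short.

\begin{lem}
\label{cone}
\begin{itemize}
\item[(1)] The union of the rays through $\Dim_+$ is dense in $I$.
\item[(2)] The set $\Dre_+$ lies within a bounded distance of $I$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $\lambda$ be a sum of elements of $\Dim_+$. The rays through such sums
are dense in $I$. For $m\ge1$, every element of the orbit $W(m\lambda+\delta)$
is $\ge\delta$ by (R2). An element of the orbit with least coefficient sum
therefore has full support, and it pairs non-positively with each $\alpha_i$.
It lies in $K$, so $m\lambda+\delta\in\Dim_+$. Now divide by $m$ and let
$m\to\infty$.

(2) Let $\alpha\in\Dre_+$. In affine type, $(\alpha,\alpha)=2$ bounds the
distance from $\alpha$ to $\R\delta$, and hence to $\R_{\ge0}\delta\subset I$.
In indefinite type, $m=-(\delta,\alpha)\ge1$, and the reflection in $\alpha$
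takes $\delta$ to $\delta+m\alpha$. Both lie in $I$, so $\delta+\alpha\in I$.
\end{proof}

Define the chamber
\begin{equation*}
C=\{\,Z\in V\mid \Im Z(\alpha_i)>0 \text{ for all } i\,\}.
\end{equation*}
By (R1), if $w=r_{i_1}\cdots r_{i_l}$ is reduced and $l>0$, then
\begin{equation}
\label{descent}
\Im Z(\alpha_{i_1})<0 \quad\text{for all } Z\in w(C).
\end{equation}
In particular, $w(C)\cap C=\emptyset$ for $w\neq1$.

\begin{prop}
\label{chambers}
The set $\Xreg$ is the union of the open sets $e^{\ii\pi t}w(C)$ with $t\in\R$
and $w\in W$.
\end{prop}
\begin{proof}
The set $\Xreg$ contains $C$ and is invariant under $W$ and rotations.
Conversely, let $Z\in\Xreg$. The elements of $I$ with coefficient sum $1$ form a
compact convex set, whose image under $Z$ avoids $0$. So for $t$ in some open
interval, $y=\Im(e^{-\ii\pi t}Z)$ satisfies $y(\lambda)\ge c\norm{\lambda}$ on
$I$ for some $c>0$. There are countably many real roots and $Z$ vanishes on none
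of them, so we can choose $t$ such that $y$ vanishes on none of them.

By Lemma \ref{cone} (2), $y$ is negative on only finitely many positive real
roots. If $y(\alpha_i)<0$, then replacing $y$ by $r_iy$ lowers their number by
one, by (R1). After finitely many steps $y$ is positive on every $\alpha_i$.
Thus $e^{-\ii\pi t}Z\in W(C)$.
\end{proof}

\section{The derived category and its twists}

\subsection{Nilpotent modules}
Let $\overline{Q}$ be obtained from $Q$ by adding a reversed arrow $a^*$ for
each arrow $a$. The preprojective algebra
$\Pi=\C\overline{Q}/\bigl(\sum_a (aa^*-a^*a)\bigr)$ is graded by path length.
Except in Section \ref{sec_rigid}, a \emph{module} is an object of $\A$. Since
$Q$ is not of ADE type, the following hold (see \cite[Section 4]{Kel} and
\cite{BIRS,SY}).
\begin{itemize}
\item[(P1)] The algebra $\Pi$ is infinite dimensional. On either side, the
simple module $S_i$ has a resolution of length two by finitely generated graded
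projectives. The space $\Ext^k_{\Pi}(S_i,\Pi)$ is one-dimensional for $k=2$ and
zero otherwise.
\item[(P2)] The category $\D$ is $\mathrm{CY}_2$, that is,
$\Ext^k(E,F)\cong\Ext^{2-k}(F,E)^*$, and each $S_i$ is spherical. The map
$[S_i]\mapsto\alpha_i$ identifies $K(\D)$ and its Euler form with $L$ and
$(\,,\,)$.
\end{itemize}
As usual, $\D$ is regarded as a full subcategory of the derived category of
$\Pi$. (This is proved in \cite{Lew}. The point is that each module embeds in a
sum of copies of the graded dual of $\Pi$, which is a union of objects of $\A$
and is acyclic for $\Hom_{\Pi}(S_i,-)$ by (P1).)

The anti-automorphism of $\Pi$ which fixes the vertices and exchanges $a$ and
$a^*$ makes $M\mapsto M^*=\Hom_{\C}(M,\C)$ an exact duality of $\A$. It
preserves classes in $L$.

\subsection{Spherical twists}
The twist $\Phi_i\in\Aut(\D)$ along $S_i$ and its inverse are defined by the
triangles \cite{ST}
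\begin{equation}
\label{twist}
\RHom(S_i,E)\otimes S_i\to E\to\Phi_iE,
\qquad
\Phi_i^{-1}E\to E\to \RHom(E,S_i)^*\otimes S_i .
\end{equation}
Both act on $L$ as $r_i$.

\begin{lem}
\label{cohom}
Let $M$ be a module.
\begin{itemize}
\item[(1)] $\Phi_iM$ has cohomology only in degrees $0$ and $1$, and
$H^1(\Phi_iM)\cong\Hom(M,S_i)^*\otimes S_i$.
\item[(2)] $\Phi_i^{-1}M$ has cohomology only in degrees $-1$ and $0$, and
$H^{-1}(\Phi_i^{-1}M)\cong\Hom(S_i,M)\otimes S_i$.
\item[(3)] $\Phi_i^{\pm1}S_i\cong S_i[\mp1]$, and $\Phi_i^{\pm1}S_j\in\A$ for
$j\ne i$.
\end{itemize}
\end{lem}
\begin{proof}
Since $S_i$ is simple, $\Hom(S_i,M)\otimes S_i\to M$ is injective and
$M\to\Hom(M,S_i)^*\otimes S_i$ is surjective. Now (1) and (2) follow from the
cohomology sequences of \eqref{twist} and (P2). They imply (3), because
$\Phi_i^{\pm1}S_i$ has class $-\alpha_i$.
\end{proof}

\subsection{Products of twists fixing the simple modules}
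\label{sec_rigid}

\begin{prop}
\label{rigid}
Let $\Phi\in\Br(\D)$ and $k\in\Z$. If $\Phi(S_i)\cong S_i[k]$ for all $i$, then
$k=0$ and $\Phi\cong\id$.
\end{prop}
\begin{proof}
Let $J_i$ be the kernel of $\Pi\to S_i$, a graded two-sided ideal. Applying
$\RHom_{\Pi}(-,E)$ and $E\Lten-$ to $J_i\to\Pi\to S_i$ gives the triangles
\eqref{twist}, functorially in $E$. This is the usual description of the twists
(see \cite{BIRS,SY}):
\begin{equation*}
\Phi_i^{-1}=-\Lten J_i,\qquad
\Phi_i=\RHom_{\Pi}(J_i,-)=-\Lten\RHom_{\Pi}(J_i,\Pi).
\end{equation*}
Call a morphism in the derived category of graded bimodules \emph{almost
invertible} if its cone has finite dimensional total cohomology. By (P1), the
maps $J_i\to\Pi$ and $\Pi\to\RHom_{\Pi}(J_i,\Pi)$ are almost invertible. The two
tensor functors above preserve $\D$, so they preserve almost invertible
morphisms. By induction on word length, $\Phi=-\Lten T$ for a complex $T$ of
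graded bimodules which is joined to $\Pi$ by a finite zigzag of almost
invertible morphisms. Consequently $T$ is perfect as a complex of graded left
modules, and for large $m$ there is an isomorphism of graded bimodules
\begin{equation}
\label{tails}
\Pi_{\ge m}\cong H^0(T)_{\ge m}.
\end{equation}

Represent $T$ on the left by a minimal bounded complex $P^{\bullet}$ of finitely
generated graded projectives. Then $\Pi_0\otimes_{\Pi}P^{\bullet}$ has zero
differential and computes $\Phi(\bigoplus_iS_i)\cong\bigoplus_iS_i[k]$. So
$P^{\bullet}$ is concentrated in degree $-k$. As $H^0(T)\ne0$ by \eqref{tails},
we get $k=0$. Thus $T$ is a bimodule, finitely generated and projective on the
left.

If $P,P'$ are finitely generated graded projective left modules, then
$\Hom_{\Pi}(P/P_{\ge m},P')$ and $\Ext^1_{\Pi}(P/P_{\ge m},P')$ vanish by (P1).
Hence a left linear map $P_{\ge m}\to P'$ extends uniquely to $P$. So
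\eqref{tails} and its inverse extend to mutually inverse left linear maps
$f\colon\Pi\to T$ and $T\to\Pi$. For $b\in\Pi$, the left linear maps
$x\mapsto f(xb)$ and $x\mapsto f(x)b$ agree on $\Pi_{\ge m}$, hence everywhere.
Therefore $f$ is an isomorphism of bimodules, and $\Phi\cong\id$.
\end{proof}

\begin{rem}
\label{not_rigid}
The hypothesis $\Phi\in\Br(\D)$ is needed. For the Kronecker quiver with arrows
$a$ and $b$, the automorphism $a\mapsto2a$, $a^*\mapsto a^*/2$ of $\Pi$ fixes
both simple modules. It changes the isomorphism class of the two-dimensional
module with $a=b=1$ and $a^*=b^*=0$.
\end{rem}

\section{Stability conditions}

\subsection{The standard region}
We follow the notation of \cite{Br1}. For $\sigma=(Z,\sli)$, the category
$\sli(a,b]$ consists of the objects whose Harder-Narasimhan (HN) factors have
phases in $(a,b]$, and similarly for other intervals. We write
$\phi^{\pm}_{\sigma}(E)$ for the extreme phases of $E\neq0$, and $m_{\sigma}(E)$
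for the sum of $\abv{Z}$ over its HN factors. The support property asks for
$c>0$ such that $\norm{[E]}\le c\,\abv{Z(E)}$ for all semistable $E$. Summing
over HN factors gives
\begin{equation}
\label{support}
\norm{[E]}\le c\,m_{\sigma}(E)\quad\text{for all }E\ne0 .
\end{equation}
We use the following results of \cite{Br1} (see also \cite{Bay}).
\begin{itemize}
\item[(S1)] A stability condition is determined by $Z$ and its heart
$\sli(0,1]$. Given a heart of finite length, any $Z$ which maps its non-zero
objects to $\{re^{\ii\pi\phi}\mid r>0,\ 0<\phi\le1\}$ defines a stability
condition, provided that the support property holds.
\item[(S2)] The topology of $\Stab(\D)$ is given by the generalized metric
\begin{equation*}
d(\sigma,\tau)=\sup_{E\neq0}\max\Bigl\{
\abv{\phi^{\pm}_{\sigma}(E)-\phi^{\pm}_{\tau}(E)},\
\Bigl\lvert\log\frac{m_{\sigma}(E)}{m_{\tau}(E)}\Bigr\rvert\Bigr\},
\end{equation*}
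and $\pi\colon\Stab(\D)\to V$ is a local homeomorphism.
\item[(S3)] The groups $\Aut(\D)$ and $\R$ act by commuting isometries:
\begin{equation*}
\Phi\cdot(Z,\sli)=(Z\circ\Phi^{-1},\Phi(\sli)),\qquad
t\cdot(Z,\sli)=(e^{-\ii\pi t}Z,\sli(\,\cdot+t)).
\end{equation*}
The action of $\R$ is continuous, and $2\in\R$ acts as $[2]$.
\end{itemize}

Define
\begin{equation*}
U=\{\,(Z,\sli)\in\Stab(\D)\mid S_i\in\sli(0,1)\text{ for all }i\,\}.
\end{equation*}

\begin{lem}
\label{region}
The set $U$ is open, and consists of the stability conditions with heart $\A$
and central charge in $C$. The map $\pi\colon U\to C$ is a homeomorphism.
\end{lem}
\begin{proof}
Openness follows from (S2). If $(Z,\sli)\in U$, then $Z\in C$ and
$\A\subset\sli(0,1]$, and nested hearts of bounded t-structures are equal.
Conversely, any $Z\in C$ satisfies $\Im Z(\alpha)\ge c\norm{\alpha}$ on $L_+$
for some $c>0$. By (S1) it defines a unique stability condition with heart $\A$,
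and this lies in $U$. So $\pi\colon U\to C$ is a bijective local homeomorphism.
\end{proof}

\subsection{Translates of the standard region}

\begin{lem}
\label{tilt}
Let $\sigma=(Z,\sli)\in\Stab(\D)$ with $Z\in w(C)$, and let
$w=r_{i_1}\cdots r_{i_l}$ be reduced.
\begin{itemize}
\item[(1)] If $\A\subset\sli(0,2]$, then
$\sigma\in\Phi_{i_1}\cdots\Phi_{i_l}(U)$.
\item[(2)] If $\A\subset\sli(-1,1]$, then
$\sigma\in\Phi_{i_1}^{-1}\cdots\Phi_{i_l}^{-1}(U)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) We first check that each $S_j$ lies in $\sli(0,1]$ or in $\sli(1,2]$. For
the standard t-structure, the hypothesis gives $\D^{\le0}\subset\sli(0,\infty)$
and $\D^{\ge0}\subset\sli(-\infty,2]$. Taking orthogonals and shifting gives
$\sli(0,1]\subset\D^{\ge0}$ and $\sli(1,2]\subset\D^{\le0}$. Take the triangle
$E\to S_j\to F$ with $E\in\sli(1,2]$ and $F\in\sli(0,1]$. Its cohomology
sequence shows that $E,F\in\A$. As $S_j$ is simple, $E=0$ or $F=0$.

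Now induct on $l$. If $l=0$, then $\Im Z(S_j)>0$ forces $S_j\in\sli(0,1]$ for
all $j$. So the heart is $\A$, and $\sigma\in U$. If $l>0$, put $i=i_1$. Then
$S_i\in\sli(1,2]$ by \eqref{descent}. By Lemma \ref{cohom} (3), $\Phi_iS_i$ lies
in $\sli(0,1]$ and the other $\Phi_iS_j$ lie in $\A$. Hence
$\Phi_i(\A)\subset\sli(0,2]$. So $\Phi_i^{-1}\cdot\sigma$ satisfies the
hypothesis with $r_iw$ in place of $w$.

(2) The same argument applies, with $\sli(-1,0]$ and $\Phi_i^{-1}$ in place of
$\sli(1,2]$ and $\Phi_i$.
\end{proof}

Let $G$ be the external product $\Z[2]\times\Br(\D)$. It acts on $L$ and $V$
through a surjection $G\to W$, written $g\mapsto[g]$. Put
\begin{equation*}
\Sigma=\R\cdot G\cdot U .
\end{equation*}
This set is open, and $\pi(\Sigma)=\Xreg$ by Proposition \ref{chambers}.

\begin{prop}
\label{sheets}
The set $\Sigma$ is contained in $\Stab^{\circ}(\D)$, and
\begin{equation*}
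\Sigma\cap\pi^{-1}(W(C))=\bigsqcup_{g\in G}g(U).
\end{equation*}
\end{prop}
\begin{proof}
The component $\Stab^{\circ}(\D)$ contains $U$ and is preserved by $\R$. Choose
$\sigma\in U$ whose central charge $Z$ satisfies $\ii Z\in r_j(C)$. This is
possible because $\Im(\ii Z)=\Re Z$ is arbitrary. Lemma \ref{tilt} (1) gives
$(-\frac12)\cdot\sigma\in\Phi_j(U)$. So each $\Phi_j$ preserves
$\Stab^{\circ}(\D)$, which proves the first claim.

Let $\tau=g\cdot t\cdot\sigma$ with $\sigma\in U$ and $\pi(\tau)\in W(C)$.
Absorbing an even integer into $g$, we may assume that $\abv{t}\le1$. If $\sli$
is the slicing of $t\cdot\sigma$, then $\A=\sli(-t,1-t]$. So Lemma \ref{tilt}
applies to $t\cdot\sigma$, and $\tau\in G\cdot U$. The reverse inclusion is
clear.

Finally, suppose that $g(U)$ meets $U$. Then $g(\A)=\A$, and $[g]=1$ by
\eqref{descent}. So $g(S_i)$ is a module of class $\alpha_i$, and is isomorphic
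to $S_i$. Proposition \ref{rigid} gives $g=1$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Roots are semistable classes}
Let $\theta\colon L\to\R$ be additive. Following \cite{King}, a module $M$ is
\emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\le0$ for every
submodule $N$.

\begin{prop}
\label{exist}
If $\alpha$ is a positive root and $\theta(\alpha)=0$, then there is a
$\theta$-semistable module of class $\alpha$.
\end{prop}
\begin{proof}
Every root is a multiple of a root which is primitive in $L$. Taking direct
sums, we may assume that $\alpha$ is primitive. The set of $\theta$ for which a
given module of class $\alpha$ is semistable is closed, and depends only on the
classes of its submodules. Only finitely many such sets occur. So it suffices to
treat a dense set of $\theta\in\alpha^{\perp}$, and we take those which are
\emph{generic} for $\alpha$, meaning that $L\cap\ker\theta=\Z\alpha$.

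Call a primitive $\alpha\in L$ \emph{good} if, for each generic $\theta$, there
is a $\theta$-semistable module of class $\alpha$ or $-\alpha$. The simple roots
are good, so the following two steps complete the proof.

\smallskip
\emph{Step 1. Every primitive $\alpha\in K$ is good.}
Let $\theta$ be generic. For a module $E$ of class $\alpha$, put
\begin{equation*}
h(E)=\max\{\,\theta(N)\mid N\subset E\,\}\ge0 .
\end{equation*}
This takes finitely many values, so we can choose $E$ with $h(E)$ least. If
$h(E)=0$, then $E$ is semistable. Suppose that $h(E)>0$. Choose $A\subset E$
with $\theta(A)=h(E)$, and put $B=E/A$. Then $A$ and $B$ are non-zero. Every
submodule of $A$ has $\theta\le h(E)$, and every submodule of $B$ has
$\theta\le0$. Since $\theta(A)\neq0$, Lemma \ref{ineq} gives
\begin{equation*}
\dim\Hom(A,B)-\dim\Ext^1(A,B)+\dim\Ext^2(A,B)=([A],[B])<0 .
\end{equation*}
So there is a non-split extension in the opposite order,
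\begin{equation*}
0\longrightarrow B\longrightarrow E'\longrightarrow A\longrightarrow0 .
\end{equation*}
Let $N\subset E'$ be a submodule, with image $\overline{N}\subset A$. Then
\begin{equation*}
\theta(N)=\theta(N\cap B)+\theta(\overline{N})\le h(E).
\end{equation*}
Equality would force $\theta(N\cap B)=0$ and $\theta(A/\overline{N})=0$. Both
modules have smaller dimension than $E$, so both would be zero by genericity,
and $N$ would split the extension. Hence $h(E')<h(E)$, a contradiction.

\smallskip
\emph{Step 2. If $\alpha$ is good, then so is $r_i(\alpha)$.}
We may assume that $\alpha\neq\pm\alpha_i$. Let $\theta'$ be generic for
$r_i(\alpha)$. Then $\theta=\theta'\circ r_i$ is generic for $\alpha$, and
$\theta(\alpha_i)\ne0$. The duality $M\mapsto M^*$ exchanges
$\theta'$-semistable and $(-\theta')$-semistable modules, so we may assume that
$\theta(\alpha_i)>0$.

Let $M$ be $\theta$-semistable of class $\pm\alpha$. Then $\Hom(S_i,M)=0$, so
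$M'=\Phi_i^{-1}M$ is a module by Lemma \ref{cohom} (2). Its class is
$\pm r_i(\alpha)$. For a submodule $N\subset M'$, consider the triangle
$\Phi_iN\to M\to\Phi_i(M'/N)$. By Lemma \ref{cohom} (1), $H^0(\Phi_iN)$ embeds
in $M$, and $H^1(\Phi_iN)$ is a sum of copies of $S_i$. Therefore
\begin{equation*}
\theta'(N)=\theta(\Phi_iN)=\theta(H^0(\Phi_iN))-\theta(H^1(\Phi_iN))\le0 ,
\end{equation*}
and $M'$ is $\theta'$-semistable.
\end{proof}

\begin{cor}
\label{ss}
For $\sigma\in\Sigma$, every root is the class of a $\sigma$-semistable object.
\end{cor}
\begin{proof}
The set of roots is $W$-invariant, and rotations preserve semistable objects. So
we may assume that $\sigma=(Z,\sli)\in U$. Using the shift $[1]$, we may also
assume that the root $\alpha$ is positive. Put $\theta=\Im(Z/Z(\alpha))$. A
non-zero module $N$ has $\theta(N)\le0$ exactly when the argument of $Z(N)$ in
$(0,\pi)$ is at most that of $Z(\alpha)$. Thus a $\theta$-semistable module of
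class $\alpha$ is $\sigma$-semistable.
\end{proof}

\subsection{Limits of central charges}

\begin{prop}
\label{limit}
If $\sigma=(Z,\sli)$ lies in the closure of $\Sigma$, then $Z\in\Xreg$.
\end{prop}
\begin{proof}
Take $\sigma_k=(Z_k,\sli_k)\in\Sigma$ converging to $\sigma$, and let $c$ be the
constant in \eqref{support} for $\sigma$. For a root $\alpha$, Corollary
\ref{ss} gives $\sigma_k$-semistable objects $E_k$ of class $\alpha$. By (S2),
\begin{equation*}
\norm{\alpha}\le c\,m_{\sigma}(E_k)
\le c\,e^{d(\sigma,\sigma_k)}m_{\sigma_k}(E_k)
= c\,e^{d(\sigma,\sigma_k)}\abv{Z_k(\alpha)} .
\end{equation*}
In the limit, $\norm{\alpha}\le c\,\abv{Z(\alpha)}$ for every root $\alpha$.
This inequality is homogeneous and closed, so it holds on all of $I$ by Lemma
\ref{cone} (1). Hence $Z\in\Xreg$.
\end{proof}

\begin{rem}
\label{real_only}
The inequality for real roots alone would not give the conclusion. Let $Q$ have
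two vertices and three arrows, and let $Z(\alpha_1)=1$, $Z(\alpha_2)=-1$, a
point in the closure of $C$. A positive real root $p\alpha_1+q\alpha_2$
satisfies $(p-q)^2=1+pq$, so $p+q\le\sqrt5\,\abv{Z(p\alpha_1+q\alpha_2)}$. Yet
$Z$ vanishes on the imaginary root $\alpha_1+\alpha_2$.
\end{rem}

\subsection{The covering}

\begin{prop}
\label{all}
We have $\Sigma=\Stab^{\circ}(\D)$.
\end{prop}
\begin{proof}
Since $\Sigma$ is a non-empty open subset of $\Stab^{\circ}(\D)$, it suffices to
show that it is closed. Let $\sigma_k\in\Sigma$ converge to $\sigma$. By
Propositions \ref{limit} and \ref{chambers}, after acting by $\R\times G$ we may
assume that $\pi(\sigma)\in C$. For large $k$ we have $\pi(\sigma_k)\in C$, so
Proposition \ref{sheets} gives $\sigma_k=g_k\cdot\tau_k$ with $g_k\in G$ and
$\tau_k\in U$. Here $[g_k]=1$ by \eqref{descent}, so
$\pi(\tau_k)=\pi(\sigma_k)$. By Lemma \ref{region}, the $\tau_k$ converge to a
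point $\tau\in U$. As $G$ acts by isometries,
\begin{equation*}
d(g_k^{-1}\cdot\sigma,\tau)\le d(\sigma,\sigma_k)+d(\tau_k,\tau)
\longrightarrow0 .
\end{equation*}
Since $U$ is open, $g_k^{-1}\cdot\sigma\in U$ for large $k$. Thus
$\sigma\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{all}, the group $G$ preserves $\Stab^{\circ}(\D)$, and $\pi$
maps this component onto $\Xreg$. The quotient map $\Xreg\to\Xreg/W$ is open,
and it is injective on $e^{-\ii\pi t}C$ by \eqref{descent}. So it maps
$e^{-\ii\pi t}C$ homeomorphically onto an open set $O_t$. These sets cover
$\Xreg/W$ by Proposition \ref{chambers}. Rotating the equality in Proposition
\ref{sheets} gives
\begin{equation*}
\underline{\pi}^{-1}(O_t)=\bigsqcup_{g\in G}g(t\cdot U).
\end{equation*}
By Lemma \ref{region}, each set on the right is open and maps homeomorphically
onto $O_t$. Hence $\underline{\pi}$ is a covering, and $G$ acts by deck
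transformations, simply transitively on each fibre. In particular, $G$ embeds in
$\Aut(\D)$. A deck transformation of a connected covering is determined by the
image of one point, so $G$ is the whole group of deck transformations.
\end{proof}

\end{document}
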